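\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbf A}\newcommand{\C}{\mathbf C}\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}\newcommand{\Z}{\mathbf Z}\newcommand{\Sb}{\mathbf S}
\newcommand{\cS}{\mathcal S}\newcommand{\cL}{\mathcal L}
\newcommand{\That}{\widehat T}\newcommand{\dbar}{\bar\partial}
\newcommand{\sg}[1]{\langle #1\rangle}\newcommand{\tp}{{}^t\!}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\GSp}{GSp}\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GO}{GO}\DeclareMathOperator{\Or}{O}\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\diag}{diag}
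\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Ad}{Ad}

\title{The Limiting Distribution of Satake Parameters\\ for Siegel Modular Forms of Arbitrary Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the harmonically weighted Satake parameters of Siegel cusp forms of degree $n$, weight $k>n$ and level $N$ equidistribute as $k+N\to\infty$, with a power saving, and we compute the limiting measure. It is tempered, has a real analytic density, and tends to the Sato-Tate measure as $p\to\infty$. We also prove the growth hypothesis of Knightly and Li in every degree, with the optimal exponent.
\end{abstract}

\noindent 2020 Mathematics Subject Classification: 11F46 (11F27, 11F30, 11F70, 11F72)\\
Keywords and Phrases: Siegel modular forms, Satake parameters, Petersson formula, Weil representation

\tableofcontents

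\section{Introduction}

A cuspidal automorphic representation $\pi$ of a split reductive group over $\Q$, unramified at $p$, has a Satake parameter in $\That/W$. Here $\That$ is a maximal torus of the dual group and $W$ is the Weyl group. The component $\pi_p$ is tempered exactly when this parameter comes from the maximal compact subgroup $\That_c$ of $\That$.

The vertical Sato-Tate problem asks how the parameters are spread when $p$ is fixed and $\pi$ moves through a family. Without weights they follow the Plancherel measure; see Shin and Templier \cite{ST}, and Kim, Wakatsuki and Yamauchi \cite{KWY} for Siegel modular forms. Weights built from Fourier coefficients change the answer. For $\GL(2)$ one obtains the Sato-Tate measure $\mu_{ST}$ \cite{Li}. In degree two, Kowalski, Saha and Tsimerman \cite{KST} and Dickson \cite{D} used formulas of Sugano and Kitaoka to obtain an explicit measure which depends on $p$.

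We consider any degree $n\ge2$, and always take $nk$ even. Let $S_k(N)$ be the space of Siegel cusp forms $\varphi(Z)=\sum_\sigma a_\varphi(\sigma)e^{2\pi i\tr\sigma Z}$ of weight $k$ for $\Gamma_0(N)\subseteq\Sp(2n,\Z)$, with the inner product
\[(\varphi_1,\varphi_2)=\int_{\Gamma_0(N)\backslash\mathcal H_n}\varphi_1\overline{\varphi_2}\,(\det Y)^{k-n-1}dX\,dY.\]
The letter $\sigma$ denotes a positive definite half-integral matrix, and $\|\sigma\|$ its largest eigenvalue. Put
\[\delta_k(\sigma_1,\sigma_2)=\sum_{A\in\GL_n(\Z)/\pm1,\ \tp A\sigma_1A=\sigma_2}(\det A)^k.\]
Let $\Sb$ be a finite set of primes not dividing $N$. Choose an orthogonal basis $\mathcal B_k(N)$ of $S_k(N)$ consisting of Hecke eigenforms at $\Sb$, with Satake parameters $t_\varphi\in(\That/W)^{|\Sb|}$, where $\That\subseteq\Spin(2n+1,\C)$. Given $\sigma$, let $\mu_{k,N}$ be the probability measure which puts mass proportional to $|a_\varphi(\sigma)|^2/(\varphi,\varphi)$ at $t_\varphi$.

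Knightly and Li \cite{KL} proved that if $k>2n$ is fixed and $\delta_k(\sigma,\sigma)>0$, then $\mu_{k,N}$ has a limit $\mu$ as $N\to\infty$. Their measure comes from the Riesz representation theorem and is not explicit. They showed that it is tempered, and tends to $\mu_{ST}$ as $p\to\infty$, under the hypothesis that for some $\varepsilon>0$
\begin{equation}\label{hyp}
\int\prod_{p\in\Sb}\cS c_{\lambda_p}\,d\mu\ll\prod_{p\in\Sb}p^{(1-\varepsilon)\sg{\rho,\lambda_p}}.
\end{equation}
Here $\cS c_\lambda$ is the Satake transform of the double coset indexed by $\lambda=(\lambda_1,\dots,\lambda_n)$, and $\rho=(n,\dots,1)$; see \S\ref{satake}. They verified \eqref{hyp} when $n=2$ and $p\nmid4\det\sigma$ for all $p\in\Sb$. For $n>2$ they left open the hypothesis, a formula for $\mu$, the limit $k\to\infty$, and an error term. We treat all four. Write
\[|\lambda|_*=\max\Bigl(\max_i|\lambda_i|,\ \tfrac12\sum_i|\lambda_i|\Bigr).\]

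\begin{theorem}\label{main}
Fix $n\ge2$, $\Sb$, $\sigma$, and a parity of $k$ for which $\delta_k(\sigma,\sigma)>0$. There is a probability measure $\mu$, depending only on these data, with the following properties.
\begin{enumerate}
\item $\mu_{k,N}\to\mu$ weakly as $k+N\to\infty$, with $k>n$ of the given parity and $N$ prime to $\Sb$.
\item $d\mu=D\prod_{p\in\Sb}d\mu_{ST}$, where $D$ is the real analytic function on $\That_c^{|\Sb|}$ given by \eqref{D}. The support of $\mu$ is the whole tempered set.
\item For every $\theta<1$,
\[\int\prod_{p\in\Sb}\cS c_{\lambda_p}\,d\mu\ll_{n,\sigma,\theta,|\Sb|}\prod_{p\in\Sb}p^{\sg{\rho,\lambda_p}-\theta|\lambda_p|_*}.\]
In particular, \eqref{hyp} holds for every $\varepsilon<1/(2n-1)$.
\item If $\Sb=\{p\}$, then $\sup|D-1|$ is $O_\sigma(p^{-1})$ for $n\ge3$, and $O_\sigma(p^{-1/2})$ for $n=2$.
\end{enumerate}
\end{theorem}

Call $p$ \emph{good} if $p\nmid2\det(2\sigma)$. The next result shows that little in Theorem \ref{main} can be improved. Put $\eta=1/(2(2n+1)^2+2)$.

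\begin{theorem}\label{sharp}
Let $\Sb=\{p\}$.
\begin{enumerate}
\item Suppose that $k$ is even, $p$ is good, and $\sigma$ is isotropic over $\Q_p$ (which is automatic if $n\ge3$). Then \eqref{hyp} fails for every $\varepsilon>1/(2n-1)$.
\item If $k$ is even and $n\ge3$, the adjoint character satisfies $\int\chi_{\Ad}\,d\mu\ge p^{-1}+O_\sigma(p^{-3/2})$, while $\int\chi_{\Ad}\,d\mu_{ST}=0$.
\item If $k<n$, then every $t_\varphi$ has an eigenvalue of absolute value at least $p^\eta$ in the standard representation. Hence no limit of the $\mu_{k,N}$ gives any mass to the tempered set.
\end{enumerate}
\end{theorem}

The global input is a quantitative Petersson formula. Set $b_\varphi(\sigma)=a_\varphi(\sigma)(\det\sigma)^{(n+1)/4-k/2}$, and for $k>n$,
\begin{gather*}
J_k=\pi^{n(n-1)/4}(4\pi)^{n(n+1)/2-nk}\prod_{j=1}^n\Gamma(k-\tfrac{n+j}2),\\
\Delta_{k,N}(\sigma_1,\sigma_2)=J_k\sum_{\varphi\in\mathcal B_k(N)}\frac{b_\varphi(\sigma_1)\overline{b_\varphi(\sigma_2)}}{(\varphi,\varphi)}.
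\end{gather*}

\begin{theorem}\label{pet}
There is a constant $C=C(n)$ such that the following hold.
\begin{enumerate}
\item If $k\ge n+2$, $\|\sigma_i\|\le B_i$, $B_1\ge B_2$ and $C\sqrt{B_1B_2}\le kN$, then
\[\Delta_{k,N}(\sigma_1,\sigma_2)=\delta_k(\sigma_1,\sigma_2)+O_n\Bigl(\Bigl(\frac{B_1}{B_2}\Bigr)^{n^2}\Bigl(\frac{C\sqrt{B_1B_2}}{kN}\Bigr)^{k-n}\Bigr).\]
\item If $k=n+1$ and $\|\sigma_i\|\le N^{1/2}$, then $\Delta_{k,N}(\sigma_1,\sigma_2)=\delta_k(\sigma_1,\sigma_2)+O_n(N^{-\eta/5})$.
\item If $k\le n$ and $\sigma$ is fixed, then $\sum_\varphi|a_\varphi(\sigma)|^2/(\varphi,\varphi)\to0$ as $N\to\infty$.
\end{enumerate}
\end{theorem}

\noindent{\em Remarks:} (1) The range $k>n$ is the full range of scalar holomorphic discrete series. We do not decide whether $\mu_{k,N}\to\mu$ in the one remaining weight $k=n$, nor whether \eqref{hyp} holds at $\varepsilon=1/(2n-1)$ itself.

(2) Theorem \ref{pet} extends \cite[Theorem 1.1]{KL} from $k>2n$ to all $k\ge1$. For $N=1$ and $k\to\infty$, a qualitative version is in \cite{KST2}. Das has proved nonvanishing of Poincar\'e series for $\tr\sigma\ll k$; see the account in \cite[\S1.1]{JZ}. For $n=2$ we claim no improvement on the error terms obtainable from Kitaoka's formula.

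(3) By Corollary \ref{quant} and Theorem \ref{main}(4), the moments of $\mu_{k,N}$ at a varying prime $p\nmid N$ tend to those of $\mu_{ST}$ whenever $k>n$, $p\to\infty$ and $\log p=o(\log kN)$.

\medskip
The proofs rest on two ideas. First, we truncate the Poincar\'e series so that no off-diagonal terms occur, and restore holomorphy by an $L^2$-estimate for $\dbar$. This is modeled on the peak sections of complex geometry \cite{Ti}. In weight $n+1$ that estimate is empty, and we use the transfer to $\GL(2n+1)$ of Cai, Friedberg and Kaplan \cite{CFK} together with an amplifier. Arthur's classification is not used.

Second, the main term is the sum of oscillatory $p$-adic integrals found in \cite{KL}. We move these integrals to the split group $\GO(2n)$ by the Weil representation, where they become counts of lattices. Relating degenerate Whittaker models to Stiefel varieties in this way is an idea of Howe, developed by Gan and Gomez \cite{GG} and Sakellaridis \cite{Sa}. The convergence of the resulting series is of the kind studied by Gurevich and Offen \cite{GO}. Chen and Li \cite{CL} have recently evaluated a related local series for $\Or(n)\backslash\GL(n)$.

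\section{The Satake transform}\label{satake}

\subsection{Two groups with the same Hecke algebra}

Fix $p$. Let $G=\GSp(2n,\Q_p)$ and $K=\GSp(2n,\Z_p)$. Let $V=\Q_p^n\oplus\Q_p^n$ with the quadratic form $(y,z)\mapsto{}^tyz$. Put $L=\Z_p^{2n}$, $G'=\GO(V)$ and $K'=\GO(L)$. In both groups $r(\cdot)$ is the similitude and $Z$ is the group of scalars. Both contain the group $M$ of matrices
\[m=m(A,r)=\begin{pmatrix}A&\\&r\,\tp A^{-1}\end{pmatrix}.\]
We write
\[d(m)=|\det A|_p|r|_p^{-n/2},\qquad \sigma[m]=r^{-1}\,\tp A\sigma A,\qquad n_X=\begin{pmatrix}I&X\\&I\end{pmatrix}.\]
The stabilizers of the subspace $z=0$ are $M\mathcal N\subseteq G$ and $M\mathcal N'\subseteq G'$, where $\mathcal N$ (resp.\ $\mathcal N'$) consists of the $n_X$ with $X$ symmetric (resp.\ alternating). Their modular characters are $d^{n+1}$ and $d^{n-1}$.

Let $\Lambda=\Z^n\cup(\Z+\frac12)^n$, let $W$ be the group of signed permutations, and let $\Lambda^+$ be the cone $\lambda_1\ge\dots\ge\lambda_n\ge0$. For $\lambda\in\Lambda^+$ put $\lambda(p)=m(\diag(p^{\lambda_1+\lambda_i}),p^{2\lambda_1})$. We identify $\Lambda$ with the characters $e^\lambda$ of $\That$, and put $\alpha_i=e^{e_i}$ for the standard basis $e_i$. The positive coroots of $G'$ and $G$ are
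\[\Phi'^+=\{e_i\pm e_j: i<j\},\qquad\Phi^+=\Phi'^+\cup\{e_1,\dots,e_n\}.\]
The half-sums of positive roots are $\rho'=(n-1,\dots,0)$ and $\rho=(n,\dots,1)$. Put $\Phi'=\pm\Phi'^+$.

The Hecke algebra $\mathcal H_p$ of $G/Z$ has as a basis the characteristic functions $c_\lambda$ of $ZK\lambda(p)K$, $\lambda\in\Lambda^+$. Its elements satisfy $f(g^{-1})=f(g)$. The Satake transform $\cS$ is an isomorphism from $\mathcal H_p$ onto $\C[\Lambda]^W$. Let $v_\lambda\asymp_np^{2\sg{\rho,\lambda}}$ be the number of cosets of $ZK$ in the support of $c_\lambda$, and put $\omega_\lambda=\cS c_\lambda/v_\lambda$. Set
\[\mathbf c=\prod_{\beta\in\Phi^+}\frac{1-p^{-1}e^{-\beta}}{1-e^{-\beta}},\qquad w_p=\sum_{w\in W}w(\mathbf c);\]
the latter is a constant between $1$ and $|W|$. By Macdonald \cite{Ma},
\begin{equation}\label{mac}
\omega_\lambda=\frac{p^{-\sg{\rho,\lambda}}}{w_p}\sum_{w\in W}w(e^\lambda\mathbf c),\qquad
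f(\lambda(p))=\int\cS f\,\omega_\lambda\,d\mu_{Pl},\qquad d\mu_{Pl}=\frac{w_p\,dt}{|W||\mathbf c|^2},
\end{equation}
where $dt$ is the Haar probability measure of $\That_c$.

All of this holds for $G'$, with the same $W$, and we mark the corresponding objects with a prime. Indeed, $K'$ contains the reflection which exchanges $y_n$ and $z_n$. It preserves $\Phi'^+$ and changes the sign of $\lambda_n$, so one only has to average the formulas for the identity component. In particular $w'_p$ is twice the Poincar\'e polynomial of type $D_n$ at $p^{-1}$, so $w_p'=2(1+n/p+O(p^{-2}))$.

Put $R=\prod_i(1-\alpha_i)(1-\alpha_i^{-1})$. Since $d\mu_{ST}=|W|^{-1}\prod_{\Phi^+}|1-e^\beta|^2dt$, we have
\begin{equation}\label{meas}
R\,d\mu'_{Pl}=\frac{w'_p\,d\mu_{ST}}{\prod_{\beta\in\Phi'}(1-p^{-1}e^\beta)}
=\frac{w_p'}{w_p}\prod_{i=1}^n(1-p^{-1}\alpha_i)(1-p^{-1}\alpha_i^{-1})\,d\mu_{Pl}.
\end{equation}

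\subsection{Two estimates}

For a $W$-invariant seminorm $\nu$ on $\R^n$, define the submultiplicative norm
\[\Bigl\|\sum a_\kappa e^\kappa\Bigr\|_\nu=\sum|a_\kappa|p^{\nu(\kappa)}.\]

\begin{lemma}\label{PW}
For $\lambda\in\Lambda^+$ and any $W$-invariant function $E$ on $\That_c$,
\[\|\omega_\lambda\|_\nu\ll_n(1+\lambda_1)^{n^2}p^{\nu(\lambda)-\sg{\rho,\lambda}},\qquad
\int E\,\omega_\lambda\,d\mu_{Pl}\ll_n\|E\|_\nu\,p^{-\nu(\lambda)-\sg{\rho,\lambda}}.\]
The same holds for $G'$, and for products over $p\in\Sb$ with constants depending also on $|\Sb|$.
\end{lemma}

\begin{proof}
The coefficients of $\omega_\lambda$ are nonnegative and supported in the convex hull of $W\lambda$. Hence $\|\omega_\lambda\|_\nu\le p^{\nu(\lambda)}\omega_\lambda(1)$. Expanding the numerator of $\mathbf c$ writes $p^{\sg{\rho,\lambda}}\omega_\lambda$ as a bounded combination of Weyl characters of highest weight $\lambda+O(1)$. The dimension formula gives the first bound.

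By \eqref{mac}, the integral equals
\[p^{-\sg{\rho,\lambda}}\int E\,e^\lambda\prod_{\beta\in\Phi^+}\frac{1-e^\beta}{1-p^{-1}e^\beta}\,dt.\]
The product is a series in the $e^\kappa$, with $\kappa$ a sum of positive coroots, and the absolute values of its coefficients have sum at most $4^{n^2}$. For such $\kappa$, the point $\lambda$ lies in the convex hull of $W(\lambda+\kappa)$, so $\nu(\lambda+\kappa)\ge\nu(\lambda)$. This gives the second bound. The other cases are identical.
\end{proof}

\section{The test function and its Poincar\'e series}

\subsection{Definition and orthogonality}

Fix a smooth $\chi_0:\R\to[0,1]$ which is $1$ on $(-\infty,\frac12]$ and $0$ on $[1,\infty)$. For a parameter $\tau>0$ put $\chi(Y)=\chi_0(\tau\tr Y^{-1})$, and define
\[s_\sigma(Z)=(\det\sigma)^{k/2-(n+1)/4}\chi(\sigma Y)e^{2\pi i\tr\sigma Z},\qquad
P_\sigma=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(N)}s_\sigma|_k\gamma,\]
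where $\Gamma_\infty=\{\pm n_X:X\in\Sym_n(\Z)\}$. Write
\[J(h)=\int_{Y>0}h(Y)e^{-4\pi\tr Y}(\det Y)^{k-n-1}dY.\]
Then $J(1)=J_k$ if $k>n$, and $J(1)=\infty$ otherwise. Norms of differential forms refer to the complete invariant K\"ahler form $-i\partial\dbar\log\det Y$.

\begin{lemma}\label{orth}
For every $k$, the function $P_\sigma$ is smooth and square-integrable, and
\begin{align}
(\varphi,P_\sigma)&=J(\chi)\,b_\varphi(\sigma)&&\text{for }\varphi\in S_k(N),\label{o1}\\
(P_{\sigma_2},P_{\sigma_1})&=J(\chi^2)\,\delta_k(\sigma_1,\sigma_2)&&\text{if }\|\sigma_1\|\|\sigma_2\|\le\tau^2N^2,\label{o2}\\
\|\dbar P_\sigma\|^2&\ll_n\Bigl(1+\frac{\|\sigma\|}{\tau N}\Bigr)^{2n^2}J(1_{\chi\ne1}).\label{o3}
\end{align}
\end{lemma}

\begin{proof}
If $s_\sigma(Z)\ne0$, then $Y>\tau\|\sigma\|^{-1}I$. If $\gamma$ has lower blocks $C,D$, then
\[(\operatorname{Im}\gamma Z)^{-1}=(CX+D)Y^{-1}\,{}^t(CX+D)+CY\,{}^tC.\]
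Thus the series is locally finite. Moreover, if $s_{\sigma_1}(Z)s_{\sigma_2}(\gamma Z)\ne0$, then $C\,{}^tC<\tau^{-2}\|\sigma_1\|\|\sigma_2\|I$. Under the condition in \eqref{o2} this forces $C=0$, because $N\mid C$. The cosets with $C=0$ are represented by $m=m(A,1)$ with $A\in\GL_n(\Z)/\pm1$, and $s_\sigma|_km=(\det A)^ks_{\sigma[m]}$.

Suppose first that $\|\sigma\|\le\tau N$. When the squared norm of $\sum_\gamma|s_\sigma|_k\gamma|$ is unfolded, only these cosets remain. The sum $\sum_A|s_{\sigma[m]}|$ is bounded on the support of $s_\sigma$, so the norm is finite. Unfold $\|\dbar P_\sigma\|^2$ in the same way. The integral over $X$ removes all $A$ except the $O_n(1)$ automorphisms of $\sigma$. Also
\[|d\log\tr(\sigma Y)^{-1}|\le\|Y^{-1/2}\,dY\,Y^{-1/2}\|,\]
so $|\dbar\chi(\sigma Y)|\ll_n1$. The substitution $Y\mapsto\sigma^{-1/2}Y\sigma^{-1/2}$ now gives \eqref{o3}.

In general, put $q=\lceil\|\sigma\|/\tau N\rceil$. Then $P_\sigma$ is the trace of the corresponding series of level $qN$, and $[\Gamma_0(N):\Gamma_0(qN)]\le q^{2n^2}$. By Cauchy-Schwarz, \eqref{o3} holds and the series of absolute values is square-integrable. So the inner products \eqref{o1} and \eqref{o2} may be unfolded, and integration over $X$ gives the stated values.
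\end{proof}

\subsection{Action of the Hecke operators}

Let $\psi=\prod_{p\in\Sb}\psi_p$ be the character of $\Q_\Sb=\prod_{p\in\Sb}\Q_p$ which is trivial on $\prod\Z_p$ and equals $e^{-2\pi ix}$ on $\Z[1/\Sb]$. For $f\in\bigotimes_{p\in\Sb}\mathcal H_p$, put
\[I(f,m)=\int_{\Sym_n(\Q_\Sb)}f(n_Xm)\,\psi(\tr\sigma X)\,dX,\]
where the integral matrices have volume $1$. Let $T_f$ be the Hecke operator, so that $T_f\varphi=\cS f(t_\varphi)\varphi$ for $\varphi\in\mathcal B_k(N)$.

In the following sums, $m=m(A,r)$ runs over the elements of $M(\Z[1/\Sb])$ with $r>0$, modulo scalars and modulo $\GL_n(\Z)$ on the right. We let $d(m)=r^{n/2}/|\det A|$ be the product of the local factors, and set
\[c(f,m)=\sgn(\det A)^k\,d(m)^{-(n+1)/2}I(f,m).\]
This vanishes unless $\sigma[m]$ is half-integral, by the right $K$-invariance of $f$.

\begin{lemma}\label{hecke}
For every square-integrable $\varphi$ of weight $k$ and level $N$, holomorphic or not,
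\[(T_f\varphi,P_\sigma)=\sum_mc(f,m)\,(\varphi,P_{\sigma[m]}).\]
\end{lemma}

\begin{proof}
By the Iwasawa decomposition,
\[T_f\varphi(Z)=\sum_m\sum_Xf(n_Xm)\sgn(\det A)^kd(m)^k\,\varphi\bigl(rA^{-1}(Z-X)\,\tp A^{-1}\bigr),\]
with $X\in\Sym_n(\Z[1/\Sb])$ taken modulo $r^{-1}A\Sym_n(\Z)\,\tp A$. Unfold $P_\sigma$. The $\sigma$-th Fourier coefficient of a term comes from the $\sigma[m]$-th coefficient of $\varphi$ at $Y'=rA^{-1}Y\,\tp A^{-1}$, with the factor $\psi(\tr\sigma X)$. The matrices $\sigma[m]Y'$ and $\sigma Y$ are conjugate, and $\det\sigma[m]=d(m)^{-2}\det\sigma$. Changing variables to $Y'$, the term contributes
\[f(n_Xm)\,\psi(\tr\sigma X)\sgn(\det A)^kd(m)^{(n+1)/2}(\varphi,P_{\sigma[m]}).\]
Finally, $\sum_Xf(n_Xm)\psi(\tr\sigma X)=d(m)^{-n-1}I(f,m)$.
\end{proof}

Assume that $\delta_\sigma=\delta_k(\sigma,\sigma)>0$. Then $\delta_\sigma$ is the number of automorphisms of $\sigma$ modulo $\pm1$. Let $\Gamma_\sigma$ be the group of $m\in M(\Z[1/\Sb])$ with $\sigma[m]=\sigma$, modulo scalars. For $F=\cS f$, define
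\begin{equation}\label{L}
\cL(F)=\frac1{\delta_\sigma}\sum_mc(f,m)\,\delta_k(\sigma[m],\sigma)=\frac1{\delta_\sigma}\sum_{m\in\Gamma_\sigma}\sgn(\det A)^kI(f,m).
\end{equation}
This is the normalized geometric side of \cite{KL}. It depends on $k$ only through its parity.

We say that $F$ has \emph{height} $r$ if it involves only characters $e^\lambda$ with $2|\lambda_{p,i}|\le\operatorname{ord}_pr$ for all $p,i$. In that case the $m$ with $c(f,m)\ne0$ can be chosen so that
\begin{equation}\label{height}
\|\sigma[m]\|\le n^2r\|\sigma\|,\qquad\text{and}\qquad\sum_m|c(f,m)|\le r^{O_n(1)}\|F\|_\infty,
\end{equation}
the supremum being over the compact torus. Indeed, $f$ is supported on scalar multiples of integral matrices of similitude $r'\mid r$. So we may take $A$ and $r'A^{-1}$ integral, with $A$ in Hermite normal form, and then the entries of $A$ are at most $r'$. For the second bound, the sum is at most $\|f\|_1\max d(m)^{(n+1)/2}$, the support of $f$ has $r^{O(1)}$ cosets, and $\|f\|_2\le\|F\|_\infty$ by the Plancherel formula.

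\section{Asymptotic Petersson formula}\label{secpet}

Let $k>n$ and $\epsilon_\tau=J(1_{\chi\ne1})/J_k$. If $\chi(Y)\ne1$, then $1/(Y^{-1})_{ii}<2n\tau$ for some $i$. The quantity $1/(Y^{-1})_{ii}$ is a Schur complement. Under the probability measure $J/J_k$, its density is proportional to $s^{k-n-1}e^{-4\pi s}$. Therefore
\begin{equation}\label{tail}
\epsilon_\tau\le n\,\frac{(8\pi n\tau)^{k-n}}{(k-n)!}\le\Bigl(\frac{C_1\tau}k\Bigr)^{k-n},\qquad C_1=C_1(n).
\end{equation}

Square-integrable holomorphic forms of weight $k\ge n$ are cuspidal \cite{We}. Write $P_\sigma=P_\sigma^{\rm hol}+P_\sigma^\perp$, with $P_\sigma^{\rm hol}\in S_k(N)$ and $P_\sigma^\perp$ orthogonal to $S_k(N)$. By \eqref{o1},
\[(P^{\rm hol}_{\sigma_2},P^{\rm hol}_{\sigma_1})=J(\chi)^2J_k^{-1}\Delta_{k,N}(\sigma_1,\sigma_2).\]
Comparing with \eqref{o2}, we find that if $\|\sigma_1\|\|\sigma_2\|\le\tau^2N^2$ and $\epsilon_\tau\le\frac12$, then
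\begin{equation}\label{basic}
\Delta_{k,N}(\sigma_1,\sigma_2)=\delta_k(\sigma_1,\sigma_2)+O_n\bigl(\epsilon_\tau+J_k^{-1}\|P_{\sigma_1}^\perp\|\|P_{\sigma_2}^\perp\|\bigr).
\end{equation}

\begin{proof}[Proof of Theorem \ref{pet}(1)]
We use the theorem of H\"ormander and Andreotti-Vesentini \cite[Ch.~VIII, \S4]{De}. Let a Hermitian line bundle on a complete K\"ahler manifold of dimension $e$ have curvature $a>0$ times the K\"ahler form. Then each $\dbar$-closed square-integrable $(e,1)$-form $g$ with values in the bundle is $\dbar v$ for some $v$ with $\|v\|^2\le a^{-1}\|g\|^2$.

On the manifold $\Gamma(3N)\backslash\mathcal H_n$, functions of weight $k$ are $(e,0)$-forms with values in the bundle of weight $k-n-1$. The metric of that bundle is $(\det Y)^{k-n-1}$, so $a=k-n-1\ge1$. Take $g=\dbar P_\sigma$ and average $v$ over $\Gamma_0(N)/\Gamma(3N)$. Then $P_\sigma-v\in S_k(N)$, whence $\|P_\sigma^\perp\|\ll_n\|\dbar P_\sigma\|$. Now choose $\tau=\sqrt{B_1B_2}/N$ and $C=2C_1$, and insert \eqref{o3} and \eqref{tail} into \eqref{basic}.
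\end{proof}

Parts (2) and (3) are proved in the Appendix.

\begin{corollary}\label{quant}
Let $\delta_\sigma>0$ and let $F$ have height $r$. There is $C'=C'(n,\sigma)$ such that
\[\int F\,d\mu_{k,N}-\cL(F)\ll_{n,\sigma}r^{O_n(1)}\|F\|_\infty\times
\begin{cases}\bigl(C'\sqrt r/(kN)\bigr)^{k-n}&\text{if }k\ge n+2,\ C'\sqrt r\le kN,\\
N^{-\eta/5}&\text{if }k=n+1,\ C'r\le\sqrt N.\end{cases}\]
\end{corollary}

\begin{proof}
By Lemma \ref{hecke} and \eqref{o1},
\[\Delta_{k,N}(\sigma,\sigma)\int F\,d\mu_{k,N}=\sum_mc(f,m)\Delta_{k,N}(\sigma[m],\sigma).\]
Apply Theorem \ref{pet}, \eqref{L} and \eqref{height}. For large $C'$ we have $\Delta_{k,N}(\sigma,\sigma)\ge\frac12$, so $\mu_{k,N}$ is defined.
\end{proof}

\section{Refinement of the geometric side}

In this section $p$ is any prime, and $I(f,m)$ denotes the local integral at $p$.

\subsection{The Weil representation}

For $x=\binom yz\in V^n=M_{2n\times n}(\Q_p)$, let $Q(x)=\frac12({}^tyz+{}^tzy)$ be its Gram matrix. The group of $(g,h)\in G\times G'$ with $r(g)=r(h)$ acts on the Schwartz space of $V^n$ by the Weil representation $\Omega$ (see \cite{Ro}). One has
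\begin{equation}\label{weil}
\Omega(n_Xm(A,r),h)\phi(x)=d(m)^n\,\psi_p(\tr XQ(x))\,\phi(h^{-1}xA),
\end{equation}
and the Weyl element of $\Sp(2n)$ acts by the Fourier transform. The characteristic function $\phi_0$ of $L^n$ is fixed by the pairs in $K\times K'$ and by the scalars $(z,z)$.

Given cosets $gZK$ and $hZK'$, put $\phi_{g,h}=\Omega(g,h)\phi_0$, using representatives with equal similitudes. If there are none, that is, if $\operatorname{ord}_pr(g)$ and $\operatorname{ord}_pr(h)$ have different parities, put $\phi_{g,h}=0$. Then $\Omega(g_0,h_0)\phi_{g,h}=\phi_{g_0g,h_0h}$.

The next lemma is the commutation relation of Eichler and Rallis \cite{Ra}. We include a proof, which covers similitudes and $p=2$.

\begin{lemma}\label{comm}
If $f\in\mathcal H_p$ and $f'\in\mathcal H_p'$ satisfy $\cS f=\cS'f'$, then
\[\sum_{g_1\in G/ZK}f(g_1)\phi_{gg_1,h}=\sum_{h_1\in G'/ZK'}f'(h_1)\phi_{g,hh_1}.\]
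\end{lemma}

\begin{proof}
Call the difference $\Psi_{g,h}$. We first evaluate it at $x_1=\binom I0$. The value $\phi_{g,h}(x_1)$ is left invariant under $\mathcal N\times\mathcal N'$, so we may take $g=m_1$ and $h=m_2$ in $M$. By \eqref{weil},
\[\phi_{m_1,m_2}(x_1)=d(m_1)^{(n+1)/2}d(m_2)^{(n-1)/2}\,\Theta(m_2^{-1}m_1).\]
Here $\Theta$ is the bi-$Z(M\cap K)$-invariant function which vanishes when $\operatorname{ord}_pr$ is odd and satisfies $\Theta(m(A,1))=|\det A|_p^{(n-1)/2}1_{M_n(\Z_p)}(A)$. By the Iwasawa decomposition, the two sides at $x_1$ are the same multiple of $\Theta*f^M$ and of $f'^M*\Theta$, evaluated at $m_2^{-1}m_1$, where $f^M,f'^M$ are the normalized constant terms. (We used $f^M(m^{-1})=f^M(m)$, which holds since $-1\in W$.) Now $f^M=f'^M$, because their Satake transforms agree, and the Hecke algebra of $M$ is commutative. So $\Psi_{g,h}(x_1)=0$ for all $g,h$.

By equivariance, every $\Psi_{g,h}$ vanishes on $\Or(V)x_1\GL_n(\Q_p)$. This set is dense in $Q^{-1}(0)$ by Witt's theorem, so every $\Psi_{g,h}$ vanishes on $Q^{-1}(0)$. By \eqref{weil}, such a function is killed by integration over a large compact subgroup of $\mathcal N$. Hence the $\Sp(2n,\Q_p)$-module generated by the spherical vector $\Psi_{1,h}$ has no $\mathcal N$-coinvariants. If it were nonzero, it would have an irreducible spherical quotient. Such a quotient embeds in a principal series, and so has nonzero $\mathcal N$-coinvariants. Thus $\Psi_{1,h}=0$ for all $h$, and equivariance completes the proof.
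\end{proof}

\subsection{Transfer of the local integral}

Let $H_p=\{m\in M:\sigma[m]=\sigma\}$ and $\mathcal Y_p=H_p/Z(H_p\cap K)$. Let $\mathcal X=\{x\in L^n:Q(x)=\sigma\}$. Give $\mathcal X$ the fiber measure $d_\sigma x$, where $L^n$ and the lattice of half-integral matrices both have volume $1$. Put
\[C_p=2(1-p^{-n})\prod_{j=1}^{n-1}(1-p^{-2j})=p^{-n(2n-1)}|\Or(L/pL)|.\]
For $m=m(A,r)\in H_p$ and $\lambda\in\Lambda^+$, define
\begin{equation}\label{u}
u_p(m,\lambda)=\frac1{C_p}\int_{\mathcal X}\#\bigl\{h\in ZK'\lambda(p)K'/\Or(L):\ r(h)=r,\ h^{-1}xA\in L^n\bigr\}\,d_\sigma x.
\end{equation}
This is nonnegative and depends only on the class of $m$ in $\mathcal Y_p$.

\begin{proposition}\label{transfer}
Given $f\in\mathcal H_p$, define $f'\in\mathcal H_p'$ by $\cS'f'=R\cdot\cS f$. Then for all $m\in H_p$,
\[I(f,m)=\sum_{\lambda\in\Lambda^+}f'(\lambda(p))\,u_p(m,\lambda).\]
\end{proposition}

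\begin{proof}
By \eqref{weil}, the function $\xi(g)=\sg{\phi_{g,1},\phi_0}$ equals $\sum p^{-n|\lambda|}c_\lambda$. The sum is over $\lambda\in\Lambda^+\cap\Z^n$, and $|\lambda|=\sum\lambda_i$. B\"ocherer's identity \cite{Bo} states that, as formal series in $v$,
\[\sum_{\lambda\in\Lambda^+\cap\Z^n}(p^{-n}v)^{|\lambda|}\,\cS c_\lambda
=\frac{(1-p^{-n}v)\prod_{j=0}^{n-1}(1-p^{-2j}v^2)}{(1-v)\prod_{i=1}^n(1-\alpha_iv)(1-\alpha_i^{-1}v)}.\]
Cancel $1-v$, multiply by the rest of the denominator, and apply $\cS^{-1}$. At any given point of $G$ only finitely many $\lambda$ contribute, so we may put $v=1$. This gives $\xi*\cS^{-1}R=C_pc_0$. Convolving with $f$ and using Lemma \ref{comm}, we obtain
\[C_pf(g)=\sum_{h\in G'/ZK'}f'(h)\sg{\phi_{g,h},\phi_0}.\]
Take $g=n_Xm$, and representatives $h$ with $r(h)=r$. Since $d(m)=1$,
\[C_pf(n_Xm)=\int_{L^n}\psi_p(\tr XQ(x))\sum_hf'(h)\phi_0(h^{-1}xA)\,dx.\]
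The left side is a Schwartz function of $X$. It is even, as one sees by conjugating by $m(I,-1)$. The right side is the Fourier transform of a measure pushed forward by $Q$. Over the nonsingular matrices $Q$ is a submersion, so there this measure has a continuous density, given by integration along the fibers. Fourier inversion at $\sigma$ gives the result.
\end{proof}

\subsection{Counting lattices}

Say that $h\in G'$ has \emph{type} $\lambda$ if $h\in ZK'\lambda(p)K'$. Equivalently, its elementary divisors have valuations $\frac12\operatorname{ord}_pr(h)\pm\lambda_i$. Let $n_0=[n/2]$. For decreasing nonnegative $a,b\in\R^{n_0}$, let $a\cup b\in\R^n$ be the decreasing rearrangement of their entries, with a zero appended if $n$ is odd. Put
\[o(\lambda)=\lambda_1+\lambda_3+\lambda_5+\cdots,\]
so that $o(\lambda)\ge|\lambda|_*$ on $\Lambda^+$. If $\lambda=a\cup b$, the rearrangement inequality gives
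\begin{equation}\label{rearr}
\sum_{i\le n_0}(n-2i)(a_i+b_i)\le\sum_{i\le n_0}(n-2i)(\lambda_{2i-1}+\lambda_{2i})=\sg{\rho',\lambda}-o(\lambda).
\end{equation}

If $p$ is good and $m(A,r)\in H_p$, the elementary divisors of $A$ have valuations $\frac12\operatorname{ord}_pr\pm a_i$, together with $\frac12\operatorname{ord}_pr$ if $n$ is odd. We call $a$ the type of $m$, and let $\ell_p(a)$ be the number of elements of $\mathcal Y_p$ of type $a$. The formula for the volume of a double coset in an unramified group \cite{Ma} shows that
\begin{equation}\label{ell}
\ell_p(a)\asymp_np^{\sum(n-2i)a_i}\qquad\text{whenever }\ell_p(a)\ne0.
\end{equation}
Put $\gamma_p=p^{-n(n-1)/2}|\Or_\sigma(\mathbf F_p)|\asymp1$.

\begin{lemma}\label{count}
If $p$ is good and $m$ has type $a$, then
\begin{equation}\label{ugood}
u_p(m,\lambda)=\gamma_p^{-1}\sum_{b:\ a\cup b=\lambda}\ell_p(b).
\end{equation}
For every $p$,
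\[\sum_{m\in\mathcal Y_p}u_p(m,\lambda)\ll_{n,\sigma}p^{\sg{\rho',\lambda}-o(\lambda)}.\]
\end{lemma}

\begin{proof}
Take $x_0=\binom Iz\in\mathcal X$, with $z$ upper triangular and $z+{}^tz=2\sigma$. Let $V_1$ be the span of the columns of $x_0$. Its stabilizer $H'\subseteq G'$ consists of the maps $A\oplus B$, where $A$ and $B$ are similitudes of $V_1$ and $V_1^\perp$ with the same multiplier.

Let $p$ be good. Each $x\in\mathcal X$ spans a unimodular sublattice of $L$, whose orthogonal complement is isometric to $-\sigma$. Hence $\Or(L)$ is transitive on $\mathcal X$. Counting points modulo $p$ gives $\operatorname{vol}\mathcal X=C_p/\gamma_p$. If $h$ is counted in \eqref{u} at $x_0$, then $h^{-1}x_0A\in\mathcal X$. After changing $h$ within $h\Or(L)$, we have $hx_0=x_0A$, that is, $h=A\oplus B$. Here $B$ is any similitude of $\sigma$ with multiplier $r$, taken modulo $\Or_\sigma(\Z_p)$. If $B$ has type $b$, then $h$ has type $a\cup b$. Every unit which is a multiplier of $\sigma$ is the multiplier of an integral similitude, so there are $\ell_p(b)$ such classes $B$ for each $b$ with $a\cup b=\lambda$. This proves \eqref{ugood}. The bound follows from \eqref{ell} and \eqref{rearr}.

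Only finitely many primes remain, so constants may now depend on $p$. By Witt's theorem and compactness, $\mathcal X$ is a finite union of open orbits $\Or(L)g_ix_0$ with $g_i\in\Or(V)$. The integrand of \eqref{u} is constant on each orbit. So it suffices to count the pairs of classes $(m,h)$ which occur at $x=g_ix_0$. As before, we can arrange that $h^{-1}g_ix_0A=g_jx_0$ for some $j$. Then $h'=g_i^{-1}hg_j=A\oplus B$ lies in $H'$ and has type $\lambda+O(1)$. The pair is determined by $j$ and by the coset of $h'$ modulo $Z$ and a fixed compact open subgroup of $H'$.

By the Cartan decomposition, $H'$ is a union of sets $\mathcal Ct\,\mathcal C$, where $\mathcal C$ is a fixed compact set and $t$ runs over the values at $p$ of the cocharacters of a maximal split torus. Let the eigenvalues of $t$ on $V_1$ and $V_1^\perp$ have valuations $\frac12\operatorname{ord}_pr(t)\pm a_i$ and $\frac12\operatorname{ord}_pr(t)\pm b_i$, with the same convention as above for odd $n$. Elements of $\mathcal Ct\,\mathcal C$ have type $a\cup b+O(1)$, so only $O(1)$ classes $tZ$ are relevant. The number of cosets meeting $\mathcal Ct\,\mathcal C$ is at most a constant times $\prod\max(1,|\zeta|_p)$, where $\zeta$ runs over the eigenvalues of $\Ad t$ on the Lie algebra of $H'$. This product is $p^{\sum(n-2i)(a_i+b_i)}$, and \eqref{rearr} applies again.
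\end{proof}

\section{Weighted equidistribution of Satake parameters}\label{secequi}

\subsection{The limiting measure}

For $\lambda=(\lambda_p)\in(\Lambda^+)^{|\Sb|}$, define
\[U(\lambda)=\frac1{\delta_\sigma}\sum_{m\in\Gamma_\sigma}\sgn(\det A)^k\prod_{p\in\Sb}u_p(m,\lambda_p),\qquad
\widehat U(t)=\sum_\lambda U(\lambda)\prod_{p\in\Sb}\omega'_{\lambda_p}(t_p).\]
The nonempty fibers of $\Gamma_\sigma\to\prod_p\mathcal Y_p$ are the cosets of the automorphism group of $\sigma$ modulo $\pm1$, which has order $\delta_\sigma$. So Lemma \ref{count} gives
\begin{equation}\label{Ubound}
U(\lambda)\ll_{n,\sigma,|\Sb|}\prod_{p\in\Sb}p^{\sg{\rho',\lambda_p}-o(\lambda_p)}.
\end{equation}
Take $\nu=\theta|\cdot|_*$ with $0<\theta<1$. By Lemma \ref{PW},
\begin{equation}\label{Uhat}
\|\widehat U\|_\nu\ll\prod_{p\in\Sb}\sum_{\lambda\in\Lambda^+}(1+\lambda_1)^{n^2}p^{-(1-\theta)o(\lambda)}\ll_{n,\sigma,\theta,|\Sb|}1.
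\end{equation}
In particular, the series converges uniformly on $\That_c^{|\Sb|}$, and its Fourier coefficients decay exponentially. Hence the function
\begin{equation}\label{D}
D(t)=\widehat U(t)\prod_{p\in\Sb}\frac{w_p'}{\prod_{\beta\in\Phi'}(1-p^{-1}e^\beta(t_p))}
\end{equation}
is real analytic. Define $d\mu=D\prod d\mu_{ST}$, which for the moment is a signed measure. Combining \eqref{L}, Proposition \ref{transfer}, the inversion formula \eqref{mac} for $G'$, and \eqref{meas}, we get
\begin{equation}\label{Lmu}
\cL(F)=\sum_\lambda U(\lambda)f'\bigl((\lambda_p(p))_p\bigr)=\int F\,\widehat U\prod_{p\in\Sb}R\,d\mu_{Pl}'=\int F\,d\mu.
\end{equation}

\subsection{Proof of Theorem \ref{main}}

Let $\mathfrak X$ be the set of points of $(\That/W)^{|\Sb|}$ at which all the $\omega_{\lambda_p}$ take values in $[-1,1]$. It is compact, and it contains the tempered set and every $t_\varphi$. By the Stone-Weierstrass theorem, the functions $\cS f$ are dense in $C(\mathfrak X)$. So Corollary \ref{quant} and \eqref{Lmu} prove (1). The case $k\ge n+2$ already shows that $\mu$ is a probability measure, and this fact will be used in the Appendix.

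The function $D$ is real analytic and not identically zero on a connected torus, so its zero set has measure zero. This proves (2).

By \eqref{meas}, $d\mu=E\prod d\mu_{Pl}$, where
\begin{equation}\label{E}
E=\widehat U\prod_{p\in\Sb}\frac{w_p'}{w_p}\prod_{i=1}^n(1-p^{-1}\alpha_{p,i})(1-p^{-1}\alpha_{p,i}^{-1}).
\end{equation}
Since $\nu(e_i)<1$, \eqref{Uhat} gives $\|E\|_\nu\ll1$. The bound in (3) now follows from Lemma \ref{PW} and $\cS c_\lambda=v_\lambda\omega_\lambda$. It implies \eqref{hyp} for $\varepsilon<1/(2n-1)$, because
\[\sg{\rho,\lambda}\le\lambda_1+(n-1)\sum\lambda_i\le(2n-1)|\lambda|_*.\]

For (4), note that $o(\lambda)\ge\lambda_1$. By \eqref{Ubound} and Lemma \ref{PW}, the terms of $\widehat U$ with $o(\lambda)\ge s$ contribute $O_s(p^{-s})$. For $\lambda\ne0$ we have $o(\lambda)\ge s$, where $s=1$ if $n\ge3$ and $s=\frac12$ if $n=2$. So $D$ is a constant plus $O(p^{-s})$. Since $\int D\,d\mu_{ST}=1$, the constant may be taken to be $1$. \qed

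\section{Computation at a good prime}

Let $\Sb=\{p\}$ with $p$ good. Let $\ell_\sigma(a)$ be the sum of $\sgn(\det A)^k$ over those elements of $\mathcal Y_p$ of type $a$ which come from $\Gamma_\sigma$. By \eqref{ugood}, formula \eqref{D} becomes
\begin{equation}\label{Dgood}
D=\frac{w_p'}{\gamma_p}\prod_{\beta\in\Phi'}(1-p^{-1}e^\beta)^{-1}\sum_{a,b}\ell_\sigma(a)\,\ell_p(b)\,\omega'_{a\cup b},
\end{equation}
where $a$ and $b$ are both integral or both half-integral. For example, if $n=2$ and $\sigma$ is anisotropic over $\Q_p$, only $a=b=0$ occurs. Then $D=(1+p^{-1})\prod_{\Phi'}(1-p^{-1}e^\beta)^{-1}$, which is the density found in \cite{KST} at an inert prime.

\begin{proof}[Proof of Theorem \ref{sharp}(1)]
Suppose that \eqref{hyp} holds with some $\varepsilon>1/(2n-1)$. Choose $\varepsilon'$ with $1/(2n-1)<\varepsilon'<\min(\varepsilon,1/n)$, and put $\nu(\kappa)=\varepsilon'\max_w\sg{w\rho,\kappa}$. By \eqref{mac}, the orthogonal expansion of $E$ is $\sum_\lambda\cL(\cS c_\lambda)\omega_\lambda$. So $\|E\|_\nu<\infty$ by Lemma \ref{PW}. As $\nu(e_i)<1$, the factors $1-p^{-1}\alpha_i^{\pm1}$ in \eqref{E} have inverses of finite norm, and thus $\|\widehat U\|_\nu<\infty$. Lemma \ref{PW} for $G'$ yields
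\begin{equation}\label{toogood}
U(\lambda)=v'_\lambda\int\widehat U\,\omega'_\lambda\,d\mu'_{Pl}\ll p^{\sg{\rho',\lambda}-\varepsilon'\sg{\rho,\lambda}}.
\end{equation}

Now let $b=(j,0,\dots,0)$, with $j$ a large integer. Since $\sigma$ is isotropic, $\ell_p(b)\gg p^{(n-2)j}$, and these classes are represented in $\Or_\sigma(\Q_p)$. By the finiteness of the class number, $\Or_\sigma(\Z[1/p])$ is cocompact in $\Or_\sigma(\Q_p)$. So each of these classes lies within a bounded distance of a class coming from $\Or_\sigma(\Z[1/p])$. As $k$ is even, it follows that $\ell_\sigma(a)\gg p^{(n-2)j}$ for some integral $a=b+O(1)$. All terms of $U$ are nonnegative. Hence for $\lambda=a\cup b=(j,j,0,\dots,0)+O(1)$,
\[U(\lambda)\gg p^{(2n-4)j}\gg p^{\sg{\rho',\lambda}-j}.\]
Since $\sg{\rho,\lambda}=(2n-1)j+O(1)$, this contradicts \eqref{toogood}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(2)]
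We may assume that $p$ is good. Up to $O(p^{-3/2})$, only the $\lambda=a\cup b$ with $o(\lambda)\le1$ matter in \eqref{Dgood}. These are $0$, $e_1$, $e_1+e_2$, and also $(\frac12,\frac12,\frac12,\frac12)$ if $n=4$. By \eqref{mac}, for the last three, $p^{\sg{\rho',\lambda}}\omega'_\lambda$ is equal up to $O(1/p)$ to
\[\chi_1=\sum_i(\alpha_i+\alpha_i^{-1}),\qquad\chi_2=n+\sum_{\beta\in\Phi'}e^\beta,\qquad\tfrac12\chi_{\rm spin}\]
respectively. Note that $\chi_1+\chi_2=\chi_{\Ad}$.

The number $\ell_p(e_1)$ counts the Kneser $p$-neighbors of $\sigma$, which correspond to the isotropic lines modulo $p$. So $\ell_p(e_1)=p^{n-2}(1+O(1/p))$. Let $\kappa_p=\ell_\sigma(e_1)/\ell_p(e_1)\in[0,1]$ be the proportion of neighbors isometric to $\sigma$. For $n\ge4$ we have $\ell_p(e_1+e_2)\ll p^{2n-6}$, which is negligible. The sum in \eqref{Dgood} is therefore
\[1+\frac{1+\kappa_p}p\chi_1+\frac{\kappa_p}p\chi_2+y_p\chi_{\rm spin}+O(p^{-3/2}),\]
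with a constant $y_p=O(1/p)$. For $n\ge3$ we have $\gamma_p=2+O(p^{-2})$, so the factor in front of the sum is $1+\chi_2/p+O(p^{-2})$. Hence
\[D=1+\frac{1+\kappa_p}p\,\chi_{\Ad}+y_p\chi_{\rm spin}+O(p^{-3/2}).\]
Orthogonality of characters gives $\int\chi_{\Ad}\,d\mu=(1+\kappa_p)/p+O(p^{-3/2})$.
\end{proof}

\appendix
\section{Weights $k\le n+1$}

\subsection{Transfer to $\GL(2n+1)$}

We need two results from the literature. Let $\pi$ be an irreducible automorphic representation of $\Sp(2n,\A)$, unramified at $p$, with parameters $\alpha_1,\dots,\alpha_n$ there. If $\pi_\infty$ has infinitesimal character $(z_1,\dots,z_n)$, let $\mathfrak z(\pi)$ be the multiset $\{0,\pm z_1,\dots,\pm z_n\}$.

(i) By Cai, Friedberg and Kaplan \cite[Theorem 0.1, the remarks after it, and \S2]{CFK}, there is an automorphic representation $\Pi$ of $\GL(2n+1,\A)$ such that $\Pi_\infty$ has infinitesimal character $\mathfrak z(\pi)$ and $\Pi_p$ is unramified with parameters $1,\alpha_i^{\pm1}$. If $\pi$ is cuspidal, $\Pi_\infty$ can be taken to be the Langlands transfer of $\pi_\infty$. Like any automorphic representation, $\Pi$ is a constituent of the representation induced from some $\bigotimes_i\Pi_i|\det|^{x_i}$, with $\Pi_i$ unitary cuspidal and $x_i\in\R$.

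(ii) Let $z^a\bar z^b$ occur in the restriction to $\C^*$ of the archimedean parameter of a unitary cuspidal representation of $\GL(m,\A)$. Then $|\operatorname{Re}(a+b)|\le1-2/(m^2+1)$, by Luo, Rudnick and Sarnak \cite{LRS} and M\"uller and Speh \cite{MS}. For $m\le2n+1$ this is at most $1-4\eta$. Recall also that $a-b\in\Z$, and that the infinitesimal character is the multiset of the $a$, which equals the multiset of the $b$.

The next argument adapts one of Bergeron and Clozel \cite{BC}, who work with Arthur parameters.

\begin{lemma}\label{isol}
Suppose that $|\alpha_i^{\pm1}|<p^\eta$ for all $i$.
\begin{enumerate}
\item If $\mathfrak z(\pi)=\{j+\epsilon_j:-n\le j\le n\}$ with $|\epsilon_j|<\eta$, then all $\epsilon_j=0$.
\item If $\pi$ is cuspidal and $\mathfrak z(\pi)\subseteq\Z$, then $\pi_\infty$ is tempered.
\end{enumerate}
\end{lemma}

\begin{proof}
The absolute values of the Satake parameters of $\Pi_i|\det|^{x_i}$ have geometric mean $p^{-x_i}$. Hence $|x_i|<\eta$ for all $i$.

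(1) Write $j+\epsilon_j=a+x_i$, where $z^a\bar z^b$ occurs for $\Pi_i$. Then $b+x_i=j'+\epsilon_{j'}$ for some $j'$. From $a-b\in\Z$ we get $\epsilon_j=\epsilon_{j'}$. From (ii) we get $|j+j'|<(1-4\eta)+4\eta$, so $j'=-j$. But $\epsilon_{-j}=-\epsilon_j$, because $\mathfrak z(\pi)$ is symmetric. So $\epsilon_j=0$.

(2) At infinity, the induced representation in (i) is induced from discrete series twisted by real exponents of absolute value less than $\frac12$. It is therefore irreducible and equal to $\Pi_\infty$. So every $z^a\bar z^b$ in the parameter of $\pi_\infty$ has $|\operatorname{Re}(a+b)|<1$. As $a,b\in\Z$, we get $a+b=0$.
\end{proof}

\subsection{The case $k=n+1$}

\begin{proof}[Proof of Theorem \ref{pet}(2)]
We may assume that $N$ is large. Take $\tau=N^{-1/4}$. By \eqref{tail} and \eqref{basic}, it suffices to show that $\|P^\perp\|^2\ll N^{-\eta/5}$ for $P=P_\sigma$ with $\|\sigma\|\le N^{1/2}$. We may assume that $\delta_\sigma>0$, since otherwise $P=0$ by \eqref{o2}.

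View $P$ in $L^2(\Sp(2n,\Q)\backslash\Sp(2n,\A))$. By Langlands' spectral decomposition, $P=\int P_\pi\,d\pi$ over irreducible unitary automorphic representations. Let $X_i$ be an orthonormal basis for the space $\mathfrak p^-$ of lowering operators. For a unit vector $v\in\pi_\infty$ of weight $k$, put $E_\pi=\sum\|X_iv\|^2$. This number is determined by the Casimir eigenvalue, and it vanishes if $\mathfrak z(\pi)=\{-n,\dots,n\}$, the infinitesimal character of the lowest weight module of weight $n+1$. Since the metric is complete,
\[\int E_\pi\|P_\pi\|^2d\pi\ll\|\dbar P\|^2\ll N^{-1/4},\qquad\|P^\perp\|^2=\int_{E_\pi>0}\|P_\pi\|^2d\pi.\]

We claim that there is $E_0=E_0(n)>0$ with the following property: if $0<E_\pi<E_0$ and $\pi$ is unramified at $p$, then $\max|\alpha_i^{\pm1}|\ge p^\eta$. By the Poincar\'e-Birkhoff-Witt theorem, an element of the center of the enveloping algebra has the form $u_0+\sum u_iX_i$, with $u_0$ in the enveloping algebra of the maximal compact subgroup. Its eigenvalues on $\pi_\infty$ and on the lowest weight module therefore differ by $\sum\sg{X_iv,u_i^*v}$. For $E_\pi\le1$ this is $O(E_\pi^{1/2})$, because elliptic estimates bound $\|u_i^*v\|$ in terms of the Casimir eigenvalue and the weight. So $\mathfrak z(\pi)\to\{-n,\dots,n\}$ as $E_\pi\to0$, uniformly in $\pi$. The claim now follows from Lemma \ref{isol}(1).

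The range $E_\pi\ge E_0$ contributes $O(N^{-1/4})$ to $\|P^\perp\|^2$. For the rest, let $p\ll\log N$ be the least prime not dividing $N$. Let $j$ be the largest integer with $np^{2j}\le N^{1/4}$, so that $p^{2j}\ge N^{1/5}$. Let $F_1,\dots,F_{2n}$ be the elementary symmetric functions of the $\alpha_i^{\pm j}$, and put $F=\sum F_l^2=\cS f$. The $F_l$ are real on unitary representations, so $F\ge0$ there. If $0<E_\pi<E_0$, Cauchy's bound for the roots of a polynomial gives $F(\pi_p)\ge(p^{\eta j}-1)^2\gg N^{\eta/5}$.

On the other hand, $F$ has height $p^{4j}$. By \eqref{height}, $\|\sigma[m]\|\|\sigma\|\le n^2p^{4j}N\le\tau^2N^2$ for all $m$ with $c(f,m)\neq0$. So Lemma \ref{hecke}, \eqref{o2} and \eqref{Lmu} give
\[\int F(\pi_p)\|P_\pi\|^2d\pi=(T_fP,P)=\delta_\sigma J(\chi^2)\int F\,d\mu\ll_n1,\]
because $\mu$ is a probability measure on the tempered set, where $F\ll_n1$. Hence the range $0<E_\pi<E_0$ contributes $O(N^{-\eta/5})$.
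\end{proof}

\subsection{The case $k\le n$}

\begin{proof}[Proof of Theorem \ref{pet}(3)]
Take $\tau=\|\sigma\|/N$. By Bessel's inequality and Lemma \ref{orth},
\[\sum_\varphi\frac{|b_\varphi(\sigma)|^2}{(\varphi,\varphi)}\ll\frac{J(\chi^2)}{J(\chi)^2}\le\frac1{J(\chi)}.\]
Since $J(1)=\infty$, Fatou's lemma shows that $J(\chi)\to\infty$ as $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(3)]
Let $\pi$ be an irreducible summand of the cuspidal representation of $\Sp(2n,\A)$ generated by $\varphi$. Then $\pi_\infty$ is the lowest weight module of weight $k$, with integral infinitesimal character $(k-1,\dots,k-n)$. At $m(\diag(e^{t_i}),1)$, the matrix coefficient of its lowest weight vector is $\prod(\cosh t_i)^{-k}$. The Haar density grows like $e^{2nt_1}$ as $t_1\to\infty$. So for $k<n$ this coefficient is not in $L^{2+\epsilon}$ for small $\epsilon$, and $\pi_\infty$ is not tempered. Now apply Lemma \ref{isol}(2).
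\end{proof}

\end{document}
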